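\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ff}{\Vdash}
\newcommand{\imp}{\Rightarrow}
\newcommand{\Iff}{\Leftrightarrow}
\newcommand{\ph}{\varphi}
\newcommand{\mm}[1]{\llbracket #1\rrbracket}
\newcommand{\qq}[1]{$\ulcorner$\textsf{#1}$\urcorner$}
\newcommand{\ea}{\mathsf{e}_1}
\newcommand{\eb}{\mathsf{e}_2}
\newcommand{\Tall}{\mathsf{Tall}}
\newcommand{\Fresh}{\mathsf{Fresh}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title[The existence property for sets of natural numbers]
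{Stack semantics and the existence property for sets of natural numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that intuitionistic Zermelo--Fraenkel set theory, formulated
  with collection, proves a certain definable set of subsets of $\{0\}$
  to be inhabited, although no definable set provably belongs to it.
  Thus the existence property fails for sets of natural numbers, and
  even for truth values.  In the earlier counterexample of Friedman and
  \v{S}\v{c}edrov, by contrast, no definable set provably contains a
  witness.  The proof interprets set theory in the stack semantics of
  an incomplete topos, glued together from four inner models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

One expects a constructive proof of existence to come with an example.
Formally, a set theory $T$ has the \emph{existence property} if
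whenever it proves a sentence $\exists x\,\ph(x)$, there is a formula
$\psi(x)$, with no other free variables, such that
\[ T\vdash \exists! x\,\psi(x)\wedge\forall x\,(\psi(x)\imp\ph(x)). \]
Myhill~\cite{myhill} established this for intuitionistic
Zermelo--Fraenkel set theory formulated with replacement.  The theory
now called IZF has collection instead, and Friedman and
\v{S}\v{c}edrov~\cite{fs} showed that it lacks the existence property.
Swan~\cite{swan} later did the same for the predicative theory CZF.

The existence property is the conjunction of two quite different
assertions.  The first is that every existential theorem has a
definable, provably inhabited \emph{set} of witnesses; this is the
\emph{weak existence property} of Rathjen~\cite{rathjen:weak}.  The
second is that every definable, provably inhabited set has a definable
element.  The counterexample of~\cite{fs} asks for a bound of the kind
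supplied by collection, and what it refutes is the first assertion
(see~\cite[Proposition~1.3]{rathjen:weak}).

This leaves the second assertion undecided, although it is the one that
matters when we prove the existence of a subset of $\NN$, an ideal of a
given ring, or an element of any other definable set.  For such
theorems the weak existence property is automatic, by separation.
Moreover, the known cases point toward a positive answer.  IZF has the
existence property for natural numbers and for functions $\NN\to\NN$
(see~\cite{beeson,rathjen:meta}).  In categorical terms, the second
assertion says that the terminal object is projective in the topos of
definable sets, and the terminal object of the free topos is indeed
projective~\cite{ls}.  So one may ask whether the only defect of
collection is that it produces sets which are too large to name.  In
particular, \emph{does IZF have the existence property for sets of
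  natural numbers?}  We know of no previous answer.

We will show that it does not, even for subsets of $1=\{0\}$.

\begin{thm}\label{thm:main}
  Assume that ZF is consistent.  There are formulas $\Tall(Z)$ and
  $\Fresh(Z)$ of higher-order logic such that IZF proves that the set
  \[ D=\bigl\{\, s\subseteq 1 \bigm| \exists Z\,
     \bigl(\Tall(Z)\wedge(0\in s\Iff\Fresh(Z))\bigr)\,\bigr\} \]
  is inhabited, but there is no formula $\psi(s)$ for which IZF proves
  $\exists!s\,\psi(s)\wedge\forall s\,(\psi(s)\imp s\in D)$.
\end{thm}

Note that the definition of $D$ contains just one unbounded quantifier.
Note also that nothing of the kind happens in either of the theories
adjacent to IZF.  With replacement in place of collection we have
Myhill's theorem, while in classical ZF an inhabited set of truth
values has a largest element.

The proof can be pictured as taking place in a Kripke model with a
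bottom node, a top node, and two incomparable nodes between them.  The
bottom node requires a set $Z$ to be very large at the top.  Each of
the middle nodes reads one bit of information off the size of $Z$ at
the top, and we arrange that for all sufficiently large sizes the two
bits are different.  Hence every element of $D$ distinguishes the
middle nodes.  On the other hand, whether a \emph{definable} truth
value holds at a node depends only on the first-order theory of that
node, and we can make the middle nodes agree on any sentence given in
advance.

For this to work, the nodes must carry different classical universes.
The resulting topos is not complete, so the usual construction of a
model of IZF in a complete topos does not apply.  We use instead the
\emph{stack semantics} of Shulman~\cite{shulman}, which interprets
unbounded quantifiers over an arbitrary topos and always validates
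collection.  It reduces the verification of IZF to the single
statement that the topos is \emph{autological}, meaning that every
formula has a truth value in it.  Since forcing over an object is
computed within the slice over that object, it also explains why a
definition cannot tell our two middle nodes apart.

Several other ingredients are borrowed.  The use of an earlier node to
demand a bound which a later node cannot foresee is in the spirit
of~\cite{fs}.  Kripke models of IZF with different classical models at
their nodes appear in~\cite{hl,passmann}, and our topoi are a
structural version of these, obtained by Artin gluing~\cite{wraith}.
The inner models come from Easton forcing~\cite{easton}, and we make
two of them agree by flipping a tail of the generic, which is
Feferman's argument against definable ultrafilters~\cite{feferman}.
What is new is the use of two nodes with a common future to turn the
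size of a bound into a truth value that cannot be defined.

In \S\ref{sec:stack} we state what we need from~\cite{shulman}, and in
\S\ref{sec:diagrams} we prove that every finite diagram of inner models
gives an autological topos.  The formulas $\Tall$ and $\Fresh$ are
defined and evaluated in \S\ref{sec:formulas}.  We construct the inner
models in \S\ref{sec:forcing}, and in \S\ref{sec:failure} we prove
Theorem~\ref{thm:main} and extend it to some stronger theories.

Our metatheory is classical.  By IZF we mean the intuitionistic theory
with extensionality, empty set, pairing, union, power set, infinity,
full separation, collection, and set-induction.  We write $PX$ for a
power set or power object.  As in~\cite{shulman}, English text between
corner quotes stands for the corresponding formula.

\section{Material set theory in the stack semantics}
\label{sec:stack}

Let $\bE$ be a topos with a natural numbers object.  The language of
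categories has variables for objects and for arrows, with equality only
between parallel arrows.  A \textbf{sentence over $U$} is a formula of
this language whose free variables have been replaced by parameters in
$\bE/U$.  The \textbf{stack semantics}~\cite[Definition~7.2]{shulman}
is the relation $U\ff\ph$ defined by the Kripke--Joyal clauses for
equations and connectives, together with the following.
\begin{itemize}
\item $U\ff\exists X\,\ph(X)$ if there are an epimorphism
  $f\colon W\to U$ and an object $B\in\bE/W$ with $W\ff f^*\ph(B)$.
\item $U\ff\forall X\,\ph(X)$ if $W\ff f^*\ph(B)$ for all
  $f\colon W\to U$ and all $B\in\bE/W$.
\end{itemize}
Quantifiers over arrows are treated in the same way.  Forcing is stable
under pullback, invariant under isomorphism of parameters, and sound
for intuitionistic logic.  The topos $\bE$ is \textbf{autological} if
for each sentence $\ph$ over each object $U$, there is a subobject of
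$U$ through which a map $f\colon W\to U$ factors exactly when
$W\ff f^*\ph$.

A formula $\ph$ in the language of membership has a translation
$\ph_\epsilon$ into the language of categories~\cite[\S6]{shulman}.
Under it, a material set becomes a well-founded extensional accessible
pointed graph $A$, equality becomes isomorphism, and the elements of
$A$ are indexed by the object $|A|$ of children of its root.

By a \textbf{higher-order formula} $\Phi(Z)$ we mean one whose
quantifiers range over the elements of sets built from $Z$ and $\NN$ by
finite products and power sets.  Such a formula can be read in either
language.  In the stack semantics it has its usual meaning in the
internal logic of $\bE$.

\begin{thm}[Shulman]\label{thm:shulman}
  Let $\bE$ be an autological topos with a natural numbers object.
  \begin{enumerate}
  \item If IZF proves a sentence $\ph$, then $1\ff\ph_\epsilon$.
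  \item If $\Phi(Z)$ is a higher-order formula, then $1$ forces that
    $\Phi_\epsilon(A)\Iff\Phi(|A|)$ for every material set $A$.
  \end{enumerate}
\end{thm}

This combines several results of~\cite{shulman}.  The stack semantics
is constructively well-pointed and satisfies collection by Lemma~7.13
there, and it satisfies separation by Theorem~7.22.  Theorem~6.16,
whose proof is intuitionistic, then gives (1).  Statement (2) holds
because the objects $|A|$ form a full logical subtopos, closed under
subobjects and containing $\NN$ (Lemmas~6.29, 6.31, and~6.32).

\section{Diagrams of inner models}
\label{sec:diagrams}

Fix a finite poset $I$ with least element $0$, and write
${\uparrow}p=\{q\mid q\ge p\}$.  In this section and the next we work
inside a classical universe $V$ equipped with the following structure.

\begin{defn}
  A \textbf{diagram of inner models} consists of transitive classes
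  $N_p$ for $p\in I$, each containing all the ordinals, such that
  \begin{enumerate}
  \item $N_0=V$, and $N_q\subseteq N_p$ whenever $p\le q$; and
  \item each $N_p$ satisfies ZF, with predicates for the classes $N_q$
    ($q\ge p$) allowed in the axiom schemas.
  \end{enumerate}
\end{defn}

Let $\bE$ be the category of functors $X\colon I\to\mathbf{Set}$ such
that for every $p$, the restriction of $X$ to ${\uparrow}p$ belongs to
$N_p$.  Its arrows are the natural transformations $f$ with
$f_p\in N_p$ for all $p$.  We write $x|_q$ for the image in $X(q)$ of
an element $x\in X(p)$.  Let $\bE_p$ be the category defined in the
same way from ${\uparrow}p$; it is a definable class in
$(N_p,\in,(N_q)_{q\ge p})$.

\begin{lem}
  $\bE$ is a topos with a natural numbers object, and its finite limits
  and colimits are computed pointwise.
\end{lem}
\begin{proof}
  The usual constructions of finite limits and colimits of sets are
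  absolute for inner models, which proves the last statement.  In
  particular, the subobjects of $X$ are its subfunctors $S$ with
  $S(p)\in N_p$ for all $p$.

  Let $(PX)(p)$ be the set of subobjects in $\bE_p$ of the restriction
  of $X$, with transition maps given by restriction.  This set belongs
  to $N_p$, by power set and separation there.  A subobject
  $R\subseteq U\times X$ corresponds to the map $U\to PX$ which sends
  $u\in U(p)$ to the subobject
  $q\mapsto\{x\mid (u|_q,x)\in R(q)\}$.  Both directions of this
  correspondence respect membership in the classes $N_p$, so $PX$ is a
  power object.  Finally, the constant functor at $\omega$ is a natural
  numbers object, since recursion on $\omega$ is absolute.
\end{proof}

Let $y_p$ be the subterminal object supported on ${\uparrow}p$, so that
$y_0=1$.  Maps $y_p\to U$ correspond to elements $u\in U(p)$, and we
identify $\bE/y_p$ with $\bE_p$.  For $X\in\bE/U$, we take $(u^*X)(q)$
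to be the fiber of $X(q)$ over $u|_q$.  Since colimits are pointwise,
$y_p$ is projective and is not the union of two proper subobjects.

We abbreviate $y_p\ff\ph$ to $p\ff\ph$.  Any object admitting a map to
$y_p$ is empty outside ${\uparrow}p$, so the clauses defining this
relation quantify only over $\bE_p$.  Thus we have:

\begin{lem}\label{lem:local}
  For each formula $\ph$, the relation $p\ff\ph$ on its parameters is
  defined in $(N_p,\in,(N_q)_{q\ge p})$ by a formula depending only on
  $\ph$ and the poset ${\uparrow}p$.\qed
\end{lem}

If $\ph$ is a sentence over $U$, we may therefore define a subobject of
$U$ in $\bE$ by
\[ \mm{\ph}(p)=\{\,u\in U(p)\mid p\ff u^*\ph\,\}. \]

\begin{thm}\label{thm:autological}
  We have $U\ff\ph$ if and only if $\mm{\ph}=U$.  Consequently, $\bE$
  is autological.
\end{thm}
\begin{proof}
  ``Only if'' is stability under pullback.  We prove ``if'' by
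  induction on $\ph$, for all $U$ and all parameters at once.  The
  cases of equations, $\top$, $\bot$, and $\wedge$ are immediate.

  Suppose that $\mm{\psi\vee\chi}=U$.  Since no $y_p$ is the union of
  two proper subobjects, we have $U=\mm{\psi}\cup\mm{\chi}$.  By the
  inductive hypothesis, these two subobjects force $\psi$ and $\chi$
  respectively.

  Suppose that $\mm{\psi\imp\chi}=U$, and let $f\colon W\to U$ satisfy
  $W\ff f^*\psi$.  For each $w\in W(p)$, the node $p$ forces the
  pullbacks along $fw$ of both $\psi$ and $\psi\imp\chi$, and hence
  that of $\chi$.  So $W\ff f^*\chi$ by the inductive hypothesis.
  Similarly, if $\mm{\forall X\,\psi(X)}=U$ and we are given
  $f\colon W\to U$ and $B\in\bE/W$, then $p\ff(fw)^*\psi(w^*B)$ for
  each $w\in W(p)$, so that $W\ff f^*\psi(B)$.  The same argument
  applies to universal quantifiers over arrows.

  Now suppose that $\mm{\exists X\,\psi(X)}=U$.  Since $y_p$ is
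  projective, for each $u\in U(p)$ there is an $A\in\bE_p$ with
  $p\ff u^*\psi(A)$.  We cannot take a coproduct of chosen witnesses,
  as this might not lie in $\bE$, so we use all witnesses of bounded
  rank.  Call $A$ \emph{$\delta$-bounded} if each set $A(q)$ is
  contained in $V_\delta$.  By replacement in $V$, there is a $\delta$
  such that every pair $(p,u)$ has a $\delta$-bounded witness.  Put
  \begin{align*}
    W(p)&=\{\,(u,A)\mid u\in U(p),\ A\in\bE_p
          \text{ is $\delta$-bounded, and } p\ff u^*\psi(A)\,\},\\
    B(p)&=\{\,(u,A,a)\mid (u,A)\in W(p),\ a\in A(p)\,\}.
  \end{align*}
  These sets belong to $N_p$ by Lemma~\ref{lem:local}, and restriction
  makes $W$ and $B$ into objects of $\bE$.  The projection
  $f\colon W\to U$ is epic, and the pullback of $B\to W$ along an
  element $(u,A)$ is isomorphic to $A$.  By the inductive hypothesis
  $W\ff f^*\psi(B)$, so $U\ff\exists X\,\psi(X)$.  For a quantifier
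  over arrows $X\to Y$, we instead let $W(p)$ consist of the pairs
  $(u,g)$ where $g\colon u^*X\to u^*Y$ is a witness in $\bE_p$; here no
  bound is needed.

  This completes the induction.  It follows that for any
  $f\colon W\to U$, we have $W\ff f^*\ph$ just when $f$ factors through
  $\mm{\ph}$.
\end{proof}

\begin{cor}\label{cor:kripke}
  The relation $p\ff\ph$ obeys the clauses of Kripke semantics.  That
  is, disjunctions and existential quantifiers are witnessed at $p$
  itself, while implications and universal quantifiers are tested at
  all $q\ge p$, with the variables at $q$ ranging over $\bE_q$.\qed
\end{cor}

In particular, at the node $q$ a variable for an element of $X$ ranges
over $X(q)$, and a variable for a subset of $X$ ranges over its
subobjects in $\bE_q$.

\section{Two higher-order properties of a set}
\label{sec:formulas}

From now on, $I$ is the diamond $\{0,l,r,t\}$, in which $0<l<t$ and
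$0<r<t$, and $N_t$ is the constructible universe $L$.  We call $l$ and
$r$ the \textbf{middle nodes}.  The levels of $I$ are distinguished by
the following two sentences.
\begin{itemize}
\item $\ea$: \qq{for every $s\subseteq1$, either $0\in s$ or
    $0\notin s$}.
\item $\eb$: \qq{for every $s\subseteq1$, either $0\in s$, or
    $0\in s$ implies $\ea$}.
\end{itemize}

\begin{lem}\label{lem:levels}
  The sentence $\ea$ is forced only at $t$, and $\eb$ is forced exactly
  at $l$, $r$, and~$t$.
\end{lem}
\begin{proof}
  Clearly $t\ff\ea$, while $s=y_t$ shows that no other node forces
  $\ea$.  If $q\neq0$ does not force $0\in s$, then the only node above
  $q$ which can do so is $t$; hence $\eb$ holds at $l$, $r$, and $t$.
  Finally, $s=y_l$ shows that $0$ does not force $\eb$.
\end{proof}

Our first property lets the bottom node impose a lower bound on the
size of a set at the top node.  Recall that a subset $S$ is
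\textbf{inductive} for a relation $\prec$ if it contains every element
all of whose predecessors it contains, and that $\prec$ is
\textbf{well-founded} if the only inductive subset is the whole set.

\begin{defn}
  A relation $\prec$ on $\NN$ is \textbf{almost well-founded} if every
  inductive $S\subseteq\NN$ which satisfies $\eb\imp(S=\NN)$ is equal
  to $\NN$.  Given a relation $<$ on $Z$, we say that
  $R\subseteq\NN\times Z$ \textbf{tracks} $\prec$ if
  \begin{enumerate}
  \item for every $n$ there is a $z$ with $(n,z)\in R$, and
  \item if $(n,z)\in R$ and $k\prec n$, then either $\eb$ holds or
    there is a $z'<z$ with $(k,z')\in R$.
  \end{enumerate}
  Let $\Tall(Z)$ be the formula \qq{there is a well-founded relation
    $<$ on $Z$ such that every almost well-founded relation on $\NN$ is
    tracked by some $R$}.
\end{defn}

The next proposition is where collection enters.

\begin{prop}\label{prop:tall-exists}
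  IZF proves $\exists Z\,\Tall(Z)$.
\end{prop}
\begin{proof}
  We argue in IZF.  Fix an almost well-founded $\prec$.  Call a set $R$
  of pairs $(n,x)$, with $n\in\NN$, \emph{good} if it satisfies
  condition (2) with $\in$ in place of $<$.  The union of a set of good
  sets is good.  Using separation, let $S$ be the set of those $n$
  which lie in the domain of some good set.  By collection, separation,
  and union, any subset of $S$ is contained in the domain of a single
  good set.

  If $\eb$ holds, then each $\{(n,\emptyset)\}$ is good, so $S=\NN$.
  Moreover, $S$ is inductive: if $R$ is good and its domain contains
  every $k\prec n$, then $R\cup\{(n,\ran R)\}$ is good.  Hence $S=\NN$,
  and there is a good set with domain $\NN$.

  The almost well-founded relations form a set, so by collection there
  is a set $b$ containing such a good set for each of them.  Let $Z$ be
  the transitive closure of $b$.  Membership is well-founded on $Z$, by
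  set-induction, and it witnesses $\Tall(Z)$.
\end{proof}

\begin{lem}\label{lem:tall}
  Suppose that $\aleph_\beta^L$ is countable in $V$.  If $Z\in\bE$ and
  $0\ff\Tall(Z)$, then the cardinality of $Z(t)$ in $L$ is at least
  $\aleph_\beta^L$.
\end{lem}
\begin{proof}
  Let $<$ be a subobject of $Z\times Z$ witnessing $\Tall(Z)$ at $0$.
  Its component at $t$ is well-founded in $L$, so it has a rank
  function $\rk\in L$ mapping $Z(t)$ onto an ordinal.

  Choose a well-ordering $w\in V$ of $\omega$ of type
  $\aleph_\beta^L$.  Let $\prec$ be the relation on $\NN$ in $\bE$
  whose component is $w$ at $0$ and $\omega\times\omega$ at every other
  node.  We claim that $0$ forces $\prec$ to be almost well-founded.
  At the other nodes there is nothing to check, since $\eb$ holds
  there.  So suppose $0$ forces that $S$ is inductive and that
  $\eb\imp(S=\NN)$.  Then $S(q)=\omega$ for $q\neq0$.  Hence if all the
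  $w$-predecessors of $n$ lie in $S(0)$, then
  $0\ff\forall k\,(k\prec n\imp k\in S)$, and so $n\in S(0)$.  Thus
  $S(0)=\omega$ as well, proving the claim.

  There is therefore an $R$ which is forced at $0$ to track $\prec$.
  Since $0$ does not force $\eb$, whenever $(n,z)\in R(0)$ and $k$
  precedes $n$ in $w$, there is a $(k,z')\in R(0)$ with $z'<z$ at $0$,
  and hence with $z'|_t<z|_t$.  By induction along $w$, if
  $(n,z)\in R(0)$ then $\rk(z|_t)$ is at least the position of $n$ in
  $w$.  Every $n$ occurs in some such pair, so the range of $\rk$
  includes all of $\aleph_\beta^L$.
\end{proof}

Our second property lets a middle node read one bit off the size of a
set at the top node.  Put $\kappa_\alpha=\aleph_{\alpha+2}^L$.  As is
customary in the theory of forcing, a set $X\subseteq\kappa_\alpha$ is
called \textbf{fresh} (over $L$) if $X\notin L$ but $X\cap\xi\in L$ for
all $\xi<\kappa_\alpha$.  Since $\kappa_\alpha$ is regular in $L$, the
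second condition is equivalent to asking that $X\cap T\in L$ for every
constructible $T\subseteq\kappa_\alpha$ of $L$-cardinality at most
$\aleph_{\alpha+1}^L$.

\begin{defn}
  Write $K=PPZ$.  A subset $T\subseteq K$ is \textbf{small} if it is
  complemented, and $\ea$ implies that there is an injection $T\to PZ$.
  A subset $S\subseteq K$ is \textbf{old on $T$} if there is a
  complemented $C\subseteq K$ such that
  \[ \forall x\in T\,\bigl((\ea\vee x\in S)\Iff(\ea\vee x\in C)\bigr). \]
  Let $\Fresh(Z)$ be the formula \qq{there is an $S\subseteq K$ which
    is old on every small $T$, and such that if $S$ is old on $K$ then
    $\ea$ holds}.
\end{defn}

\begin{lem}\label{lem:fresh}
  Let $m$ be a middle node, and suppose that $Z(t)$ has cardinality
  $\aleph_\alpha^L$ in $L$.  Then $m\ff\Fresh(Z)$ if and only if $N_m$
  contains a fresh subset of $\kappa_\alpha$.
\end{lem}
\begin{proof}
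  We work in $\bE_m$.  At $t$, power objects are the power sets of $L$.
  Since $L$ satisfies GCH, $(PZ)(t)$ has $L$-cardinality
  $\aleph_{\alpha+1}^L$, and we may identify $K(t)$ with
  $\kappa_\alpha$ by a constructible bijection.  The transition map
  $\rho\colon K(m)\to K(t)$ is surjective, because any constructible
  subset of $(PZ)(t)$ extends to a subobject of $PZ$ which is empty
  at~$m$.

  A subobject $C$ of $K$ is complemented just when
  $C(m)=\rho^{-1}C(t)$.  So the complemented subobjects correspond to
  the constructible subsets of $\kappa_\alpha$, and those forced at $m$
  to be small correspond to the subsets of $L$-cardinality at most
  $\aleph_{\alpha+1}^L$.  By Lemma~\ref{lem:levels}, at $t$ every
  subset is old on every other, while for complemented $T$, the node
  $m$ forces $S$ to be old on $T$ if and only if
  \begin{equation}
    S(m)\cap\rho^{-1}T(t)=\rho^{-1}Y
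    \quad\text{for some constructible }Y\subseteq T(t). \tag{$*$}
  \end{equation}
  Thus $S$ witnesses $\Fresh(Z)$ at $m$ exactly when $(*)$ holds for
  all small $T$ and fails for $T=K$.

  If $X\in N_m$ is fresh, we obtain such an $S$ by setting
  $S(m)=\rho^{-1}X$ and $S(t)=K(t)$.  Conversely, suppose given such an
  $S$.  Applying $(*)$ with $T(t)$ a singleton shows that $S(m)$ is a
  union of fibers of $\rho$.  So $S(m)=\rho^{-1}X$, where $X\in N_m$ is
  the image of $S(m)$.  As $\rho$ is surjective, $(*)$ now says that
  $X\cap T(t)\in L$, and hence $X$ is fresh.
\end{proof}

\section{Constructing the inner models}
\label{sec:forcing}

We now need two inner models which agree about a given sentence, but
eventually disagree about which cardinals have fresh subsets.  This
section is entirely classical.

In $L$, let $\QQ$ be the Easton product adding one Cohen subset to each
$\kappa_\alpha$.  Its conditions are the $2$-valued functions $c$ whose
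domain is a set of pairs $(\alpha,\xi)$ with $\xi<\kappa_\alpha$, such
that
\[ \bigl|\{(\alpha,\xi)\in\dom c\mid\kappa_\alpha\le\gamma\}\bigr|<\gamma
   \quad\text{for every regular }\gamma. \]
They are ordered by extension.  For a set $J$ of ordinals, we write
$\QQ_J$ for the set of conditions involving only coordinates
$\alpha\in J$, and $G_J$ for the corresponding part of a generic filter
$G$.  Such a $G$ determines functions
$H_\alpha\colon\kappa_\alpha\to2$.

We use two standard facts; see~\cite{easton}, \cite[Ch.~15]{jech},
or~\cite[Ch.~2]{sdf}.
\begin{itemize}
\item \emph{The forcing theorem for $\QQ$:} the structure
  $(L[G],\in,G)$ satisfies ZFC with $G$ allowed in the schemas, and any
  sentence true in it is forced by some condition in $G$.
\item \emph{Easton's lemma:} if one set forcing has the
  $\kappa^+$-chain condition and another is closed under descending
  sequences of length at most $\kappa$, then any subset of $\kappa$ in
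  an extension by their product lies in the extension by the first.
\end{itemize}

In $(L[G],\in,G)$, define an inner model of ZFC by
\[ N(G)=L[A_G],\qquad\text{where}\quad
   A_G=\{\,(\alpha,\xi)\mid H_\alpha(0)=1\text{ and }H_\alpha(\xi)=1\,\}. \]
Thus the first bit of each $H_\alpha$ determines whether or not we keep
it.

\begin{lem}\label{lem:pattern}
  $N(G)$ contains a fresh subset of $\kappa_\alpha$ if and only if
  $H_\alpha(0)=1$.
\end{lem}
\begin{proof}
  The set $\{\xi\mid H_\alpha(\xi)=1\}$ is fresh, by genericity, and it
  belongs to $N(G)$ if $H_\alpha(0)=1$.

  Suppose instead that $H_\alpha(0)=0$, and let $X\in N(G)$ be a subset
  of $\kappa_\alpha$ whose proper initial segments are constructible.
  For some $\delta>\alpha$, the set $X$ is constructible from
  $A_G\cap(\delta\times\delta)$.  Since $A_G$ contains no pair with
  first coordinate $\alpha$, it follows that
  $X\in L[G_{[0,\alpha)}\times G_{(\alpha,\delta)}]$.  In $L$, the
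  poset $\QQ_{(\alpha,\delta)}$ is closed under descending sequences of
  length at most $\kappa_\alpha$, whereas
  \[ |\QQ_{[0,\alpha)}|\le\aleph_{\alpha+1}^{\aleph_\alpha}
     =\aleph_{\alpha+1}<\kappa_\alpha. \]
  By Easton's lemma, $X$ has a $\QQ_{[0,\alpha)}$-name $\dot X$.

  For each $c\in\QQ_{[0,\alpha)}$, the ordinals $\xi<\kappa_\alpha$
  such that $c$ decides the value of $\dot X\cap\xi$ form an initial
  segment of $\kappa_\alpha$.  As $\kappa_\alpha$ is regular in $L$,
  there is a $\xi_0<\kappa_\alpha$ lying outside all those segments
  which are proper.  Since $X\cap\xi_0\in L$, some
  $c\in G_{[0,\alpha)}$ decides $\dot X\cap\xi_0$.  This $c$ must then
  decide all of $\dot X$, so $X\in L$.
\end{proof}

\begin{prop}\label{prop:models}
  Assume that ZF is consistent, and let $\sigma$ be a sentence in the
  language of membership.  Then there is a model $V$ of ZFC, with a
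  diagram of inner models on the diamond having $N_t=L$, and with an
  ordinal $\beta$, such that
  \begin{enumerate}
  \item $N_l\vDash\sigma$ if and only if $N_r\vDash\sigma$;
  \item for every $\alpha\ge\beta$, exactly one of $N_l$ and $N_r$
    contains a fresh subset of $\kappa_\alpha$;
  \item $\aleph_\beta^L$ is countable in $V$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Start with a countable model of $\mathrm{ZFC}+V{=}L$, and let $G$ be
  $\QQ$-generic over it.  (As usual, the model need not be
  well-founded, provided that we form generic extensions as quotients
  of the class of names.)  Some $c\in G$ decides whether $\sigma$ holds
  in $N(G)$.  Choose $\beta$ greater than every coordinate $\alpha$
  involved in $c$.

  Let $\pi$ be the automorphism of $\QQ$ which reverses the value of a
  condition at $(\alpha,0)$ for all $\alpha\ge\beta$, wherever that
  value is defined.  It is definable from $\beta$ and fixes $c$.
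  Therefore $\pi G$ is another generic filter containing $c$, and
  $L[\pi G]=L[G]$.  Put $N_l=N(G)$ and $N_r=N(\pi G)$.  Then (1) holds
  by the choice of $c$, and (2) by Lemma~\ref{lem:pattern}.

  Finally, let $V$ be a set-generic extension of $L[G]$ in which
  $\aleph_\beta^L$ is collapsed to $\omega$.  It still satisfies ZFC
  with a predicate for $G$, from which $N_l$ and $N_r$ are definable
  using the parameter $\beta$.  Since $L$ is definable in each of the
  models, we have a diagram of inner models.
\end{proof}

\section{Failure of the existence property}
\label{sec:failure}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  In IZF, the set $D$ exists by separation.  By
  Proposition~\ref{prop:tall-exists} there is a $Z$ with $\Tall(Z)$,
  and then $\{x\in1\mid\Fresh(Z)\}$ belongs to $D$.

  Suppose that $\psi(s)$ provably defines an element of $D$, and let
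  $\tau$ be the sentence $\exists s\,(\psi(s)\wedge0\in s)$.  Then IZF
  proves
  \[ \exists Z\,\bigl(\Tall(Z)\wedge(\tau\Iff\Fresh(Z))\bigr). \]
  The posets ${\uparrow}l$ and ${\uparrow}r$ are both two-element
  chains, and the class $N_t=L$ is definable without parameters.  So by
  Lemma~\ref{lem:local}, there is a sentence $\sigma$ in the language
  of membership, depending only on $\tau$, such that for any diagram
  with $N_t=L$ and either middle node $m$,
  \[ m\ff\tau_\epsilon\quad\iff\quad N_m\vDash\sigma. \]
  Apply Proposition~\ref{prop:models} to this $\sigma$, and let $\bE$
  be the resulting topos.  Then $l\ff\tau_\epsilon$ if and only if
  $r\ff\tau_\epsilon$.

  By Theorem~\ref{thm:autological}, $\bE$ is autological.  Hence
  Theorem~\ref{thm:shulman} and Corollary~\ref{cor:kripke} give an
  object $Z\in\bE$ such that
  \[ 0\ff\Tall(Z)\qquad\text{and}\qquad
     0\ff\bigl(\tau_\epsilon\Iff\Fresh(Z)\bigr). \]
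  The second statement implies that $l$ and $r$ agree about
  $\Fresh(Z)$.  By Lemma~\ref{lem:tall}, the first implies that $Z(t)$
  has $L$-cardinality $\aleph_\alpha^L$ for some $\alpha\ge\beta$.  But
  then Lemma~\ref{lem:fresh} and Proposition~\ref{prop:models}(2) show
  that exactly one of $l$ and $r$ forces $\Fresh(Z)$, a contradiction.
\end{proof}

Since $D\subseteq P\NN$, we obtain the answer to our original question.

\begin{cor}
  If ZF is consistent, then IZF does not have the existence property
  for sets of natural numbers.  Moreover, the terminal object is not
  projective in the category of IZF-definable sets and functions.
\end{cor}
\begin{proof}
  For the second statement, the map $D\to1$ is provably surjective, and
  a section of it would be a definable element of $D$.
\end{proof}

The proof of Theorem~\ref{thm:main} applies unchanged to any extension
of IZF whose axioms are valid in our topoi.  In particular, it does not
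help to strengthen collection to the following schema, in which $\ph$
may have parameters.
\begin{itemize}
\item \emph{Reflection:} \qq{every set $a$ belongs to a transitive set
    $b$ such that for all $x\in b$, if $\ph(x,y)$ for some $y$, then
    $\ph(x,y)$ for some $y\in b$}.
\end{itemize}

\begin{prop}
  Theorem~\ref{thm:main} remains true if we add to IZF the reflection
  schema, Markov's principle, the schema $\neg\ph\vee\neg\neg\ph$, and
  the sentence $\neg\neg\ea$.
\end{prop}
\begin{proof}
  The last two are valid because $t$ is the greatest node and
  $t\ff\ea$.  Markov's principle is valid because a map $\NN\to2$ in
  $\bE_p$ has the same component at every node.

  For reflection, let $a$ and the parameters be given at a node $p$.
  For $q\ge p$, let $W(q)$ be the set of $\delta$-bounded pointed
  graphs in $\bE_q$ which are forced at $q$ to be material sets.  By
  the reflection theorem in $V$, we can choose $\delta$ so that
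  $a\in W(p)$, and so that whenever $A\in W(q)$ and
  $q\ff(\exists y\,\ph)_\epsilon(A)$, there is a witness in $W(q)$.  As
  in the proof of Theorem~\ref{thm:autological}, $W$ is an object of
  $\bE_p$ carrying a tautological family of graphs.  In the stack
  semantics, the fibers of any such family are the elements of a
  material set $b$, obtained by adjoining a root and taking the
  extensional quotient~\cite[Lemma~6.24]{shulman}.  At each $q\ge p$,
  the elements of $b$ are thus the graphs isomorphic to a member of
  $W(q)$.  Hence $b$ contains $a$ and the required witnesses.  It is
  transitive because subgraphs of $\delta$-bounded graphs are
  $\delta$-bounded.
\end{proof}

\begin{rmk}
  We have not eliminated the one unbounded quantifier in the definition
  of $D$.  Our argument needs it, since $\beta$ is chosen after the
  proposed definition $\psi$.  We do not know whether IZF has the
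  existence property for sentences of higher-order arithmetic.
\end{rmk}

\end{document}
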